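\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{corol}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theor]{Definition}
\newtheorem{remark}[theor]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\off}[2]{\mathcal{O}(L^{#1}-L^{#2})}
\newcommand{\offw}[2]{\mathcal{O}(L^{#1}(w)-L^{#2}(w))}

\begin{document}
\allowdisplaybreaks

\title[Off-diagonal estimates at the endpoints]{Uniform boundedness and off-diagonal estimates for semigroups: the endpoints}
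\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Auscher and Martell showed that off-diagonal estimates on balls imply uniform boundedness. We prove the converse, with no loss in the exponents, for every semigroup on a space of homogeneous type that satisfies one $L^p-L^q$ off-diagonal estimate with $p<q$. If the semigroup is analytic, its interval of uniform boundedness is open in $[1,\infty]$, and we find the optimal lower bound for the growth of the norms near the endpoints. For complex elliptic operators this answers questions of Auscher and Martell on the semigroup and its gradient, with and without weights.
\end{abstract}

\maketitle

\begin{quote}
{\scriptsize\tableofcontents}
\end{quote}

\section{Introduction}

Off-diagonal estimates say that a semigroup transfers very little between distant sets in a short time. They remain meaningful when there is no pointwise bound on a kernel. Auscher and Martell \cite{AM} gave a version suited to spaces of homogeneous type, the $L^p-L^q$ off-diagonal estimates on balls. Their main theorem states that these estimates can be composed and that they imply uniform boundedness. For a semigroup $\T$ satisfying one such estimate with $p<q$, they deduced that the admissible pairs are those taken from an interval $\J(\T)$. This interval is contained in the interval $\widetilde\J(\T)$ of exponents of uniform boundedness, and the two have the same interior.

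The endpoints were left undecided. For $L=-\operatorname{div}A\nabla$ with complex bounded measurable coefficients on $\RR^n$, $n\ge3$, the endpoints $p_\pm(L)$ need not be $1$ and $\infty$ \cite{HMM}. Two questions are asked in \cite[Section 5.1]{AM}. Can the semigroup be bounded at an endpoint without satisfying off-diagonal estimates there? Is $\J(L)$ open in $[1,\infty]$? Related questions on the gradient and on weights are raised in \cite[Remarks 5.10--5.12]{AM}.

To our knowledge these questions have remained open. The usual passage from boundedness to off-diagonal estimates interpolates with the $L^2$ theory and therefore loses in the exponent; see \cite{Aus}, \cite{Eg} and \cite[Proposition 3.3]{Bec}. The ranges for the Riesz transform and for the square root isomorphism are known to be open \cite{AE,Bec}, but the failure of these stronger properties at an endpoint does not exclude boundedness of the semigroup there. Lower bounds for $p_+(L)$ are given in \cite{Tol,BE}. In \cite{Tol} they come from the self-improvement of reverse H\"older inequalities at the Sobolev exponent.

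More is known for self-adjoint operators. Coulhon and Sikora \cite{CS} pass from on-diagonal to off-diagonal bounds without loss, using analyticity in the full half-plane. Boutayeb, Coulhon and Sikora \cite{BCS} derive Gaussian bounds from uniform $L^1$ boundedness, Davies--Gaffney estimates and a Gagliardo--Nirenberg inequality. For Dirichlet forms with a Poincar\'e inequality, the $L^p$ bound for the gradient of the semigroup is open-ended when $p>2$; see Coulhon, Jiang, Koskela and Sikora \cite{CJKS}, after \cite{AC,Sh}.

We answer both questions for general semigroups. First,
$$
\J(\T)=\widetilde\J(\T),
$$
including the exponents $1$ and $\infty$. This needs no self-adjointness, positivity or regularity in time. Second, if $\T$ is analytic, this interval is open in $[1,\infty]$. If its upper endpoint $p_+$ is finite, then
$$
\sup_{t>0}\|T_t\|_{L^q\to L^q}\gtrsim (p_+-q)^{-1/p_+}\qquad\text{as } q\uparrow p_+,
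$$
and the power is optimal. The dual statement holds at the lower endpoint.

The proofs adapt three classical ideas. The first result combines Coulhon's extrapolation argument \cite{Cou}, applied here to norms of local averages, with the iteration over halved times that Grigor'yan \cite{Gri}, following Ushakov, used for heat kernels on manifolds. The second rests on Gehring's lemma \cite{Geh,GM}; see \cite{ABES} for non-local versions in spaces of homogeneous type. The point is that the $L^q$ norm in time of an orbit satisfies a reverse H\"older inequality in space, as soon as an off-diagonal estimate is available at the exponent $q$ itself.

Section \ref{sec:main} contains the main theorem and two examples on its sharpness. In Section \ref{sec:prop} we state the two propagation results behind it, in a form that also covers gradients. Section \ref{sec:case} treats elliptic operators. The remaining proofs are in Section \ref{sec:proofs}, and the version of Gehring's lemma that we need is proved in the appendix. Numbered references to \cite{AM} are to its arXiv version of March 2006.

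\section{Off-diagonal estimates and uniform boundedness}\label{sec:main}

\subsection{Setting and notation}

Let $(\X,d)$ be a metric space with a Borel measure $\mu$ such that $V(x,r)=\mu(B(x,r))$ satisfies
$$
0<V(x,2r)\le C_0V(x,r)<\infty,\qquad x\in\X,\ r>0.
$$
Put $D=\log_2C_0$. Then
\begin{equation}\label{eq:vol}
V(x,r)\le C\big(1+d(x,y)/r\big)^D\,V(y,r).
\end{equation}
Functions take values in separable Hilbert spaces, and $\D$ denotes the bounded measurable functions with bounded support. We write $M$ for the centered maximal operator and $E_r=\{x: d(x,E)<r\}$. For $1\le p\le\infty$ set
$$
\av{g}{p,B}=\mu(B)^{-1/p}\|g\|_{L^p(B)},\qquad
\A^p_rg(x)=\av{g}{p,B(x,r)},
$$
$$
\Gamma^p_tg=\sum_{j\ge0}e^{-c4^j}\A^p_{2^j\sqrt t}\,g .
$$
The constant $c>0$, here and in all Gaussian factors, may decrease from line to line.

We use the following facts, in which $C$ depends only on $C_0$. By Fubini's theorem and doubling,
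\begin{equation}\label{eq:fub}
\|\A^1_rg\|_{L^p(E)}\le\|\A^p_rg\|_{L^p(E)}\le C\|g\|_{L^p(E_r)},\qquad
\|g\|_{L^p(E)}\le C\|\A^p_rg\|_{L^p(E_r)}.
\end{equation}
Moreover,
\begin{equation}\label{eq:scale}
\A^p_{r'}g\le C\,(r'/r)^D\,\A^1_{2r'}(\A^p_rg),\qquad 0<r\le r'.
\end{equation}
To see this, take a maximal $r/2$-separated set $\{x_i\}$ in $B(x,r')$. The balls $B(x_i,r/2)$ cover $B(x,r')$, and $\av{g}{p,B(x_i,r/2)}\le C\A^p_rg$ on $B(x_i,r/4)$. The balls $B(x_i,r/4)$ are disjoint, lie in $B(x,2r')$, and have measure at least $C^{-1}(r/r')^DV(x,2r')$. Average over each of them and sum in $i$.

All operators are linear, and estimates are understood for $f\in\D$. If $T$ is bounded on some $L^s$, $s<\infty$, an estimate of $|Tf|$ in terms of norms or averages of $|f|$ extends from $\D$ to $L^s$, by truncation of $f$ and Fatou's lemma. We use this without further mention.

\subsection{Definition and known facts}

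Let $\Upsilon(\sigma)=\max\{\sigma,1/\sigma\}$. Given a ball $B$, let $C_1(B)=4B$ and $C_j(B)=2^{j+1}B\setminus2^jB$ for $j\ge2$.

\begin{defi}[{\cite[Definition 2.1]{AM}}]\label{def:off}
Let $1\le p\le q\le\infty$. We write $T_t\in\off pq$ if there are $\theta_1,\theta_2,c>0$ such that, for all $t>0$, all balls $B$ of radius $r$ and all $j\ge2$,
\begin{align*}
\av{T_t(\chi_Bf)}{q,B}&\lesssim\Upsilon(r/\sqrt t)^{\theta_2}\av{f}{p,B},\\
\av{T_t(\chi_{C_j(B)}f)}{q,B}&\lesssim\omega_j\,\av{\chi_{C_j(B)}f}{p,2^{j+1}B},\\
\av{\chi_{C_j(B)}T_t(\chi_Bf)}{q,2^{j+1}B}&\lesssim\omega_j\,\av{f}{p,B},
\end{align*}
where $\omega_j=2^{j\theta_1}\Upsilon(2^jr/\sqrt t)^{\theta_2}e^{-c4^jr^2/t}$.
\end{defi}

This property is unchanged if $T_t$ is replaced by $T_{\lambda t}$. By H\"older's inequality it passes from $(p,q)$ to $(p_1,q_1)$ when $p\le p_1\le q_1\le q$. The proof of the next result does not depend on the functions being scalar.

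\begin{theor}[{\cite[Theorem 2.3]{AM}}]\label{th:AM}
If $T_t\in\off pp$, then $T_t$ is bounded on $L^p$ uniformly in $t$. If $S_t\in\off pq$ and $T_t\in\off qr$, then $T_tS_t\in\off pr$.
\end{theor}

It is convenient to work at the single scale $\sqrt t$. Equivalences of the following kind are known; see \cite{BK}. We give a proof in Section \ref{sec:pf-single} because we have to follow the constants.

\begin{lemma}\label{lem:single}
For $1\le p\le q\le\infty$ the following are equivalent.
\begin{enumerate}
\item[(i)] $T_t\in\off pq$.
\item[(ii)] There are $K,c>0$ such that, for all $B=B(x,\sqrt t)$ and $B'=B(y,\sqrt t)$,
$$\av{T_t(\chi_{B'}f)}{q,B}\le Ke^{-c\,d(x,y)^2/t}\av{f}{p,B'}.$$
\item[(iii)] There are $K,c>0$ such that $\A^q_{\sqrt t}(T_tf)\le K\,\Gamma^p_tf$ for all $t>0$.
\end{enumerate}
In each implication the multiplicative constant changes by a factor, and this factor and the new parameters $c,\theta_1,\theta_2$ depend only on $C_0$ and the old parameters. In particular they do not depend on $p$ and $q$.
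\end{lemma}

By \eqref{eq:vol}, condition (ii) for $T_t$ and $(p,q)$ is equivalent to (ii) for $T_t^*$ and $(q',p')$, with the same control of constants. By \eqref{eq:fub}, condition (iii) gives $\|T_tf\|_q\le CK\|f\|_q$.

\subsection{The main theorem}

Fix $1<p_0<s<q_0<\infty$. Let $\T=\{T_t\}_{t>0}$ be a semigroup of bounded operators on $L^s(\mu)$ such that
\begin{equation}\label{eq:hyp}
T_t\in\off{p_0}{q_0}.
\end{equation}
This is the situation of \cite[Proposition 4.1]{AM}, once the semigroup has been extended by density to $L^s(\mu)$. No continuity in $t$ is assumed. We call $\T$ \emph{analytic} if $t\mapsto T_t$ extends to a bounded holomorphic $\mathcal L(L^s)$-valued function on some sector $|\arg z|<\vartheta$. Put
$$
N(p)=\sup\{\|T_tf\|_p:\ t>0,\ f\in\D,\ \|f\|_p\le1\},
$$
$$
\widetilde\J(\T)=\{p\in[1,\infty]:N(p)<\infty\},
$$
and let $p_-$ and $p_+$ be the infimum and supremum of $\widetilde\J(\T)$.

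\begin{theor}\label{th:main}
Assume \eqref{eq:hyp}.
\begin{enumerate}
\item[(a)] For all $1\le p\le q\le\infty$,
$$T_t\in\off pq\quad\Longleftrightarrow\quad p,q\in\widetilde\J(\T).$$
In particular $\J(\T)=\widetilde\J(\T)$.
\item[(b)] If $\T$ is analytic, this interval is open in $[1,\infty]$. More precisely, if $p_+<\infty$, then
$$N(p_+)=\infty\quad\text{and}\quad\liminf_{q\uparrow p_+}\,(p_+-q)^{1/p_+}N(q)>0,$$
and if $p_->1$, then
$$N(p_-)=\infty\quad\text{and}\quad\liminf_{p\downarrow p_-}\,(p-p_-)^{1-1/p_-}N(p)>0.$$
\end{enumerate}
\end{theor}

The proof is given in Sections \ref{sec:pf-a} and \ref{sec:pf-b}. For scalar functions, $\off1\infty$ is equivalent to a Gaussian kernel bound \cite[Proposition 2.2]{AM}. Part (a) therefore contains the following.

\begin{corol}\label{cor:gauss}
Assume \eqref{eq:hyp} and that the functions are scalar. Then the operators $T_t$ have kernels bounded by $CV(x,\sqrt t)^{-1}e^{-c\,d(x,y)^2/t}$ if and only if they are uniformly bounded on $L^1$ and on $L^\infty$.
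\end{corol}

\subsection{Two examples}

Let $\X=\RR$ with Lebesgue measure, let $g_t$ be the heat kernel, and fix $2<P<\infty$.

\subsubsection*{The rates in (b) are optimal}
Let $h(x)=|x|^{-1/P}$ and $T_tf=h\cdot(g_t*(f/h))$. The kernel of this semigroup is
$$
\frac{h(x)}{h(y)}\,g_t(x-y)\le\Big(1+\frac{\sqrt t}{|x|}\Big)^{1/P}\Big(1+\frac{|x-y|}{\sqrt t}\Big)^{1/P}g_t(x-y).
$$
A bound of the same form holds for complex times in a sector, so $\T$ is analytic. For $q<P$, the $L^q$ average of the first factor on any ball of radius $\sqrt t$ is at most $C(P-q)^{-1/q}$. Hence Lemma \ref{lem:single}(ii) holds for $(1,q)$ with this constant, and
$$N(q)\le C(P-q)^{-1/q}\le C'(P-q)^{-1/P}.$$
If $0\le f\in\D$ is non-zero, then $T_tf\gtrsim h$ near the origin, so $p_+=P$. The adjoint semigroup gives the corresponding example at the lower endpoint.

\subsubsection*{Analyticity cannot be dropped from (b)}
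Consider functions $f(x,\sigma)$ with values in $L^2((0,\infty),d\sigma)$. Let $\beta=1+\frac1{2P}$, $h(x,\sigma)=\sigma(x^2+\sigma)^{-\beta}$, and
$$
T_tf(x,\sigma)=\int_\RR\frac{h(x,\sigma)}{h(y,\sigma+t)}\,g_t(x-y)f(y,\sigma+t)\,dy .
$$
This is a semigroup, since it is conjugate to the product of the heat flow in $x$ and the shift in $\sigma$. From $y^2+\sigma+t\le2(x^2+\sigma+t)(1+|x-y|^2/t)$ we get
$$
\frac{h(x,\sigma)}{h(y,\sigma+t)}\le C\,m(x)\Big(1+\frac{|x-y|^2}{t}\Big)^{\beta},\qquad
m(x)=\frac{\sigma}{\sigma+t}\Big(1+\frac t{x^2+\sigma}\Big)^\beta .
$$
For a ball $B$ of radius $\sqrt t$,
$$
\av{m}{P,B}\le C+C\,\frac{\sigma t}{\sigma+t}\Big(\int_\RR\frac{dx}{(x^2+\sigma)^{\beta P}}\Big)^{1/P}=C+C'\frac t{\sigma+t}\le C''.
$$
Thus, for $B,B'$ of radius $\sqrt t$ with centers at distance $\delta$,
$$\av{T_t(\chi_{B'}f)(\cdot,\sigma)}{P,B}\le Ce^{-c\delta^2/t}\av{f(\cdot,\sigma+t)}{2,B'}.$$
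Taking $L^2(d\sigma)$ norms and using Minkowski's inequality gives $T_t\in\off2P$. So \eqref{eq:hyp} holds and $N(P)<\infty$.

Now let $q>P$ and let $f$ be the indicator function of $[-1,1]\times[1+\eta,1+2\eta]$, with $\eta$ small. Then $\|f\|_q\approx\eta^{1/2}$, while $T_1f\gtrsim\eta^{-1/(2P)}$ for $x^2\le\eta\le\sigma\le2\eta$. Hence $N(q)\gtrsim\eta^{1/(2q)-1/(2P)}$, and letting $\eta\to0$ gives $N(q)=\infty$. Therefore $p_+=P$ belongs to $\widetilde\J(\T)$. We do not know a scalar example of this kind.

\section{Propagation to the endpoints and beyond}\label{sec:prop}

The following two results do not refer to a semigroup. The first turns boundedness into off-diagonal estimates at the same exponent.

\begin{prop}\label{prop:end}
Let $1\le p\le a<b\le\infty$. Let $R_t\in\off bb$ be a family such that
\begin{equation}\label{eq:rec}
\A^b_{\sqrt t}(R_{2t}f)\le K_0\,\Gamma^a_t(R_tf),\qquad t>0,\ f\in\D .
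\end{equation}
If $\|R_tf\|_p\le N\|f\|_p$ for all $t$ and $f$, then $R_t\in\off pb$. Lemma \ref{lem:single}\textup{(ii)} and \textup{(iii)} hold with $K=CN$, where $C$ and the Gaussian constant depend only on $C_0$, $a$, $b$ and the constants in \eqref{eq:rec}.
\end{prop}

The second gains integrability from an off-diagonal estimate.

\begin{prop}\label{prop:gain}
Let $1\le a<q<\infty$, $1<s<\infty$, $\gamma\ge0$ and $K\ge1$. Let $S_t$ be a family such that, for $f\in\D$, the map $u(t)=t^{-\gamma}S_tf$ is $C^1$ from $(0,\infty)$ into $L^s(\mu)$. Set $\dot S_tf=t^{\gamma+1}u'(t)$. Assume that $S_t$ and $\dot S_t$ belong to $\off qq$, and that both $g=u$ and $g=u'$ satisfy
\begin{equation}\label{eq:rh}
\A^q_r\big(g(t)\big)\le K\,\Gamma^a_{r^2}\big(g(t-r^2)\big),\qquad 0<r^2<t .
\end{equation}
Then $S_t$ is uniformly bounded on $L^{q+\ep}$ for $\ep=\ep_0K^{-q}$. Here $\ep_0>0$ depends only on $C_0$, $\gamma$, the constant $c$ in \eqref{eq:rh}, an upper bound for $q$ and a lower bound for $q-a$.
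\end{prop}

The proofs are in Sections \ref{sec:pf-end} and \ref{sec:pf-gain}.

\section{A case study: elliptic operators}\label{sec:case}

Let $A$ be an $n\times n$ matrix of bounded measurable complex functions on $\RR^n$ with $\operatorname{Re}A\xi\cdot\bar\xi\ge\lambda|\xi|^2$ for some $\lambda>0$. Put
$$L=-\operatorname{div}A\nabla,\qquad T_t=e^{-tL},\qquad S_t=\sqrt t\,\nabla e^{-tL}.$$
For a weight $w\in A_\infty$, let $\widetilde\J_w(L)$ and $\widetilde\K_w(L)$ be the sets of $p\in[1,\infty]$ for which $T_t$, respectively $S_t$, is uniformly bounded on $L^p(w)$. For $w=1$ we drop the subscript, and the endpoints are denoted by $p_\pm(L)$ and $q_\pm(L)$. With $A_p$ and $RH_p$ the Muckenhoupt and reverse H\"older classes, let
$$
\W_w(a,b)=\{p\in(a,b):\ w\in A_{p/a}\cap RH_{(b/p)'}\}.
$$
This set is empty or an open interval. We abbreviate
$$\W_w^T=\W_w(p_-(L),p_+(L)),\qquad \W_w^S=\W_w(q_-(L),q_+(L)).$$
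One has $\W_w^S\subset\W_w^T$, and $w\in A_p$ for every $p\in\W_w^T$. We use the following known results.

\begin{enumerate}
\item[(E1)] \cite[Proposition 5.8]{AM}. If $p\le q$ lie in $\W_w^T$, then $T_t\in\offw pq$ and the semigroup is analytic on $L^p(w)$. If they lie in $\W^S_w$, then $S_t\in\offw pq$. In particular, when $\W^T_w\neq\emptyset$, the interval $\J(\T)$ for the measure $w\,dx$ is defined. It is denoted by $\J_w(L)$.

\item[(E2)] \cite[Proposition 5.9, its proof, and Lemma 5.13]{AM}. Let $s\in\W^S_w$. For $n\ge2$, the interval $\K_w(L)$ consists of those $p$ with $S_t\in\offw{\min(p,s)}{\max(p,s)}$. For $n=1$ it consists of those $p$ with $S_t\in\offw p\infty$, and it contains $\infty$. In all dimensions,
$$\K_w(L)\subset\J_w(L),\qquad \K_w(L)\cap[1,s]=\J_w(L)\cap[1,s].$$

\item[(E3)] \cite[Sections 2.3 and 2.5]{Aus}. Both $T_t$ and $S_t$ satisfy unweighted $L^2$ off-diagonal estimates. The conservation property holds: $T_t\chi_{B(0,k)}\to1$ in $L^2_{\rm loc}$ as $k\to\infty$, and $\int T_tf\,dx=\int f\,dx$ for $f\in\D$.
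\end{enumerate}

\subsection{The intervals $\J_w(L)$ and $\K_w(L)$}

\begin{theor}\label{th:L}
Let $w\in A_\infty$.
\begin{enumerate}
\item[(a)] Assume $\W^T_w\ne\emptyset$. Then $\J_w(L)=\widetilde\J_w(L)$, this interval is open in $[1,\infty]$, and the lower bounds of Theorem \ref{th:main}\textup{(b)} hold at its endpoints. Moreover, $w\in A_p$ for every $p\in\J_w(L)$.
\item[(b)] Assume $\W^S_w\ne\emptyset$. For all $1\le p\le q\le\infty$,
$$S_t\in\offw pq\quad\Longleftrightarrow\quad p,q\in\widetilde\K_w(L).$$
Moreover, $\K_w(L)=\widetilde\K_w(L)$, this interval is open in $[1,\infty]$, and $w\in A_p$ for every $p\in\K_w(L)$.
\end{enumerate}
\end{theor}

The openness of $\K_w(L)$ was suspected, for real coefficients, in \cite[Remark 5.10]{AM}. The inclusions in $\{p:w\in A_p\}$, and the equivalence in (b) at $p=\inf\K_w(L)$, are the two points left open in \cite[Remark 5.12]{AM}.

In the rest of this subsection, averages and adjoints refer to $d\mu=w\,dx$. The next lemma uses conservation and Poincar\'e's inequality in the manner of \cite{ACDH,Aus}.

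\begin{lemma}\label{lem:grad}
Let $1<a<\infty$, $a\le b\le\infty$ and $w\in A_a$. If $S_t\in\offw ab$, then
$$\A^b_{\sqrt t}(\nabla T_tg)\lesssim\Gamma^a_t(\nabla g),\qquad t>0,\ g\in W^{1,2}(\RR^n).$$
\end{lemma}

\begin{proof}
Let $B=B(x,\sqrt t)$, let $m_j$ be the Lebesgue mean of $g$ on $2^jB$, and write $\chi_k=\chi_{B(0,k)}$. By (E3), $\nabla T_t\chi_k$ is a Cauchy sequence in $L^2_{\rm loc}(dx)$ and $T_t\chi_k\to1$. Hence $\nabla T_t\chi_k\to0$ in $L^2_{\rm loc}(dx)$. Apply Lemma \ref{lem:single}(iii) to $g-m_0\chi_k\in L^2(dx)$ and let $k\to\infty$. Since $\Gamma^a_t(1-\chi_k)(x)\to0$, Fatou's lemma gives
$$\sqrt t\,\A^b_{\sqrt t}(\nabla T_tg)(x)\lesssim\Gamma^a_t(g-m_0)(x).$$
The Poincar\'e inequality for $A_a$ weights \cite{FKS} reads
$$\av{g-m_j}{a,2^jB}\lesssim2^j\sqrt t\,\av{\nabla g}{a,2^jB},$$
and the $A_a$ condition gives $|m_{j-1}-m_j|\lesssim\av{g-m_j}{a,2^jB}$. Therefore
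$$\av{g-m_0}{a,2^jB}\lesssim\sqrt t\sum_{i=0}^j2^i\av{\nabla g}{a,2^iB}.$$
Multiply by $e^{-c4^j}$ and sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:L}, Part \textup{(a)}]
Choose $p_0<s<q_0$ in $\W^T_w$. By (E1), Theorem \ref{th:main} applies and gives everything except the last assertion.

Let $p\in\J_w(L)$. If $p\ge s$, then $w\in A_s\subset A_p$. If $p<s$, then $T_t\in\offw ps$. Let $0\le f\in\D$ be supported in a ball $B$ of radius $r$, and take $t=r^2$. Using conservation, then $w\in A_s$, then the off-diagonal estimates, we obtain
\begin{align*}
\int_Bf\,dx\le\sum_{j\ge1}\int_{C_j(B)}|T_tf|\,dx
&\lesssim\sum_{j\ge1}|2^{j+1}B|\,\av{\chi_{C_j(B)}T_tf}{s,2^{j+1}B}\\
&\lesssim|B|\Big(\frac1{w(B)}\int_Bf^pw\,dx\Big)^{1/p}.
\end{align*}
This inequality characterizes $A_p$, also for $p=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:L}, Part \textup{(b)}]
Choose $p_0<s<q_0$ in $\W^S_w$. The implication from left to right follows from Theorem \ref{th:AM}. For the converse we may assume $p\le p_0$ and $q\ge q_0$.

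We have $S_{2t}^*=\sqrt2\,T_t^*S_t^*$ and $T_t^*\in\offw{q_0'}{p_0'}$. So $R_t=S_t^*$ satisfies \eqref{eq:rec} with $(a,b)=(q_0',p_0')$. It also belongs to $\offw{p_0'}{p_0'}$ and is uniformly bounded on $L^{q'}(w)$. Proposition \ref{prop:end} and duality give
\begin{equation}\label{eq:Sq}
S_t\in\offw{p_0}q .
\end{equation}
Lemma \ref{lem:grad} with $g=T_tf$ now shows that $R_t=S_t$ satisfies \eqref{eq:rec} with $(a,b)=(p_0,q)$. A second application of Proposition \ref{prop:end} gives $S_t\in\offw pq$. This proves the equivalence. With the definition recalled in (E2), it also gives $\K_w(L)=\widetilde\K_w(L)$.

By (E2) and part (a), $w\in A_p$ for $p\in\K_w(L)$, and $\K_w(L)$ does not contain its lower endpoint unless that endpoint is $1$.

Finally, let $q\in\K_w(L)$ with $q_0\le q<\infty$. We apply Proposition \ref{prop:gain} with $a=p_0$, $\gamma=1/2$ and $u(t)=\nabla T_tf$. Write $T_t'=\frac d{dt}T_t$. By (E1), $u$ is $C^1$ with values in $L^s(w)$. By Lemma \ref{lem:der} below, \eqref{eq:Sq} and Theorem \ref{th:AM},
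$$\dot S_t=2^{3/2}S_{t/2}\circ\tfrac t2T'_{t/2}\in\offw sq\subset\offw qq.$$
Condition \eqref{eq:rh} is Lemma \ref{lem:grad} at time $r^2$, applied to $T_{t-r^2}f$ and to $T'_{t-r^2}f$. Hence $q+\ep\in\widetilde\K_w(L)$ for some $\ep>0$.
\end{proof}

\begin{remark}
In \cite[Remark 5.11]{AM} it is observed that no example was known in which $\J_w(L)$ and $\W^T_w$ have different endpoints. Here is one. Take $L_0$ on $\RR^3$ with $p_+(L_0)<\infty$ \cite{HMM}. On $\RR^3\times\RR$ let $L=L_0-\partial_y^2$ and $w=|y|^{-\alpha}$, $0<\alpha<1$. Then $e^{-tL}=e^{-tL_0}\otimes e^{t\partial_y^2}$. Since $w\in A_1$, the second factor is bounded on every $L^p(\RR,w)$, and by scaling its norm does not depend on $t$. Fubini's theorem and testing on products give $\widetilde\J_w(L)=\widetilde\J(L_0)=\widetilde\J(L)$. On the other hand $\W^T_w=(p_-(L),(1-\alpha)p_+(L))$, which is non-empty for small $\alpha$.
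\end{remark}

\subsection{The unweighted case}

For $w=1$, the hypotheses of Theorem \ref{th:L} always hold. Thus $\J(L)=\widetilde\J(L)$ and $\K(L)=\widetilde\K(L)$, and both are open in $[1,\infty]$. We can also add hypercontractivity to the list of equivalent properties.

\begin{corol}
Let $1\le p<2$ and $\nu=\frac n2(\frac1p-\frac12)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $e^{-tL}$ is uniformly bounded on $L^p$.
\item[(ii)] $\|e^{-tL}f\|_2\lesssim t^{-\nu}\|f\|_p$.
\item[(iii)] $\|e^{-tL}(\chi_Ff)\|_{L^2(E)}\lesssim t^{-\nu}e^{-c\,d(E,F)^2/t}\|f\|_{L^p(F)}$ for all closed sets $E,F$.
\end{enumerate}
For $p>1$ they hold if and only if $p>p_-(L)$.
\end{corol}

\begin{proof}
By \cite[Proposition 3.2]{AM}, (iii) is equivalent to $T_t\in\off p2$. So Theorem \ref{th:L} gives the equivalence of (i) and (iii), and the last assertion. Clearly (iii) implies (ii).

Assume (ii), and let $f\in\D$ be supported in $F$. Apply Lemma \ref{lem:loc} below with $R_t=T_t$, $a=b=m=2$ and $\Lambda=C\|f\|_p$. By \eqref{eq:fub},
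$$\|T_{2t}f\|_{L^2(E)}\lesssim\|\A^2_{\sqrt t}(T_{2t}f)\|_{L^2(E_{\sqrt t})}.$$
The set $E_{\sqrt t}$ is at distance at least $d(E,F)-\sqrt t$ from $F$, so the lemma gives (iii).
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:single}}\label{sec:pf-single}

Assume (i) and let $B=B(x,\sqrt t)$. Write $f=\sum_{j\ge1}\chi_{C_j(B)}f$. Use the first estimate of Definition \ref{def:off} on $4B$ for $j=1$, and the second for $j\ge2$. The powers of $2^j$ are absorbed by the Gaussian factor, and (iii) follows.

Assume (iii) and let $f$ be supported in $B'$. If $\A^p_{2^j\sqrt t}f(x)\ne0$, then $d(x,y)<2^{j+1}\sqrt t$. In this case $B'\subset B(x,2^{j+2}\sqrt t)$, so that $\A^p_{2^j\sqrt t}f(x)\le C_0^2\av f{p,B'}$. Summing $e^{-c4^j}$ over these $j$ gives (ii).

Assume (ii) and let $B$ have radius $r$. Let $(E,F)$ be $(B,B)$, in which case we put $j=0$, or $(B,C_j(B))$, or $(C_j(B),B)$. Set $\Theta=2^j\Upsilon(2^jr/\sqrt t)$. Cover $E$ and $F$ by the balls of radius $\sqrt t$ centered at maximal $\sqrt t$-separated subsets of these sets. Each cover has at most $C\Theta^D$ members. Among these balls, $B$ and $2^{j+1}B$, any two have measures in ratio at most $C\Theta^{2D}$. Split $\chi_Ff$ into disjointly supported pieces according to the cover of $F$, and apply (ii) to each pair of balls. This gives the required estimate with the factor $CK\Theta^{6D}e^{-c\,d(E,F)^2/t}$. Since $d(B,C_j(B))\ge2^{j-1}r$, we obtain (i).

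The statement on constants can be read off from these three arguments. \qed

\subsection{Proof of Proposition \ref{prop:end}}\label{sec:pf-end}

For the moment let $1\le a\le b\le\infty$, and let $R_t\in\off bb$ satisfy \eqref{eq:rec}. Fix $f\in\D$ supported in a bounded set $F$, and put
$$U_t=\A^b_{\sqrt t}(R_{2t}f),\qquad W_t=\A^a_{\sqrt t}(R_{2t}f)\le U_t .$$
From \eqref{eq:rec}, and \eqref{eq:scale} with $r=\sqrt{t/2}$ and $r'=2^j\sqrt t$, we get
\begin{equation}\label{eq:UW}
U_t\le C\sum_{j\ge0}e^{-c4^j}2^{jD}\A^1_{2^{j+1}\sqrt t}(W_{t/2}).
\end{equation}
For $1\le m\le\infty$ and $\rho\ge0$, let $I_m(t,\rho)$ be the $L^m$ norm of $U_t$ on the set $\{x:d(x,F)\ge\rho\}$. In particular $I_m(t,0)=\|U_t\|_m$.

We first record a qualitative bound. Since $R_{2t}\in\off bb$, Lemma \ref{lem:single}(iii) gives
$$U_t\lesssim\|f\|_\infty\sum_{j\ge0}e^{-c4^j}\chi_{F_{2^j\sqrt t}}.$$
For $t\le t_0$, the set $F_{2^j\sqrt t}$ has measure at most $C(F,t_0)2^{jD}$. It meets $\{d(\cdot,F)\ge\rho\}$ only if $2^j\sqrt t>\rho$. Hence, for some $c_*>0$,
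\begin{equation}\label{eq:apriori}
I_m(t,\rho)\le C(f,F,t_0)\,e^{-c_*\rho^2/t},\qquad 0<t\le t_0,\ \rho\ge0 .
\end{equation}
The constants in \eqref{eq:apriori} will not enter the final estimates.

\begin{lemma}\label{lem:loc}
Let $\nu\ge0$. If $\|U_t\|_m\le\Lambda t^{-\nu}$ for all $t>0$, then
$$I_m(t,\rho)\le C\Lambda t^{-\nu}e^{-c\rho^2/t},\qquad t>0,\ \rho\ge0,$$
where $C$ and $c$ depend only on $C_0$, $\nu$ and the constants in \eqref{eq:rec}.
\end{lemma}

\begin{proof}
We may assume $\rho^2\ge t$. Let $0<\rho'<\rho$, and take the $L^m$ norm of \eqref{eq:UW} on $\{d(\cdot,F)\ge\rho\}$, using \eqref{eq:fub} and $W\le U$. The terms with $2^{j+1}\sqrt t\le\rho-\rho'$ involve only the values of $U_{t/2}$ on $\{d(\cdot,F)\ge\rho'\}$. For the other terms we use the hypothesis. This gives
\begin{equation}\label{eq:step}
I_m(t,\rho)\le C_1I_m(t/2,\rho')+C_1\Lambda t^{-\nu}e^{-c(\rho-\rho')^2/t}
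\end{equation}
for all $t>0$ and $0<\rho'<\rho$.

Let $t_k=2^{-k}t$ and $\rho_k=\frac\rho2(1+2^{-k/4})$. Then $(\rho_k-\rho_{k+1})^2/t_k$ is a fixed multiple of $2^{k/2}\rho^2/t$. Iterating \eqref{eq:step} $l$ times, we find
$$
I_m(t,\rho)\le C_1^lI_m(t_l,\rho/2)+\Lambda t^{-\nu}\sum_{k=0}^{l-1}C_1^{k+1}2^{k\nu}\exp\big(-c\,2^{k/2}\rho^2/t\big).
$$
By \eqref{eq:apriori}, the first term is at most $C(f,F,t)\,C_1^l\exp(-c_*2^l\rho^2/(4t))$, which tends to $0$ as $l\to\infty$. Since $\rho^2\ge t$, we have $2^{k/2}\rho^2/t\ge\frac12(2^{k/2}+\rho^2/t)$. So the sum is at most $Ce^{-c\rho^2/(2t)}$.
\end{proof}

We now prove the proposition, so let $p\le a<b$. Define $\theta$ by $\frac1a=\frac{1-\theta}b+\frac\theta p$, and note that $\frac1a-\frac1b\le\theta\le1$. H\"older's inequality on each ball gives $W_t\le U_t^{1-\theta}(\A^p_{\sqrt t}(R_{2t}f))^\theta$. H\"older's inequality on $\X$ and \eqref{eq:fub} then give
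$$\|W_t\|_p\le C\|U_t\|_p^{1-\theta}(N\|f\|_p)^\theta .$$
By \eqref{eq:UW} and \eqref{eq:fub}, $\|U_t\|_p\le C\|W_{t/2}\|_p$. The number $Y=\sup_{t\le t_0}\|U_t\|_p$ is finite by \eqref{eq:apriori}, and it satisfies $Y\le CY^{1-\theta}(N\|f\|_p)^\theta$. As $t_0$ is arbitrary and $\theta$ is bounded below,
$$\|U_t\|_p\le CN\|f\|_p,\qquad t>0,$$
with $C$ independent of $p$. Lemma \ref{lem:loc} with $m=p$ and $\nu=0$ yields
$$I_p(t,\rho)\le CNe^{-c\rho^2/t}\|f\|_p.$$

Fix $t$ and take $F=B'=B(y,\sqrt t)$. For $x\in\X$ let $\rho=\max\{d(x,y)-3\sqrt t,0\}$, so that $d(\cdot,F)\ge\rho$ on $B(x,2\sqrt t)$. By \eqref{eq:scale} with $r=r'=\sqrt t$, H\"older's inequality and \eqref{eq:vol},
\begin{align*}
\av{R_{2t}f}{b,B(x,\sqrt t)}=U_t(x)&\le C\A^1_{2\sqrt t}U_t(x)\le CV(x,\sqrt t)^{-1/p}I_p(t,\rho)\\
&\le CNe^{-c\,d(x,y)^2/t}\av f{p,B'}.
\end{align*}
This is Lemma \ref{lem:single}(ii) for the family $R_{2t}$. Rescaling time finishes the proof. \qed

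\subsection{Proof of Theorem \ref{th:main}: Part (a)}\label{sec:pf-a}

If $T_t\in\off pq$, then $p,q\in\widetilde\J(\T)$ by Theorem \ref{th:AM}. In particular $p_0,q_0\in\widetilde\J(\T)$. For the converse we may therefore assume $p\le p_0$ and $q\ge q_0$.

We have $T^*_{2t}=T_t^*T_t^*$ and $T_t^*\in\off{q_0'}{p_0'}$. By Lemma \ref{lem:single}(iii), $R_t=T^*_t$ satisfies \eqref{eq:rec} with $(a,b)=(q_0',p_0')$. It is bounded on $L^{q'}$ with norm at most $N(q)$. Proposition \ref{prop:end} and duality give
\begin{equation}\label{eq:Tq}
\A^q_{\sqrt t}(T_tf)\le CN(q)\,\Gamma^{p_0}_tf,
\end{equation}
where $C$ and $c$ do not depend on $q$.

Applying \eqref{eq:Tq} to $T_tf$ shows that $R_t=T_t$ satisfies \eqref{eq:rec} with $(a,b)=(p_0,q)$. Also $T_t\in\off qq$ by \eqref{eq:Tq}. Since $N(p)<\infty$, Proposition \ref{prop:end} gives $T_t\in\off pq$. \qed

\subsection{Proof of Proposition \ref{prop:gain}}\label{sec:pf-gain}

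Fix $f\in\D$ and $\tau>0$. Choose jointly measurable representatives and set
$$
v(t)=|S_tf|+|\dot S_tf|,\qquad\Phi(x)=\Big(\frac1{2\tau}\int_0^{2\tau}v(t,x)^q\,dt\Big)^{1/q}.
$$
Below, $K'$ denotes constants that may depend on the $\off qq$ bounds of $S_t$ and $\dot S_t$, but not on $f$ or $\tau$. By Theorem \ref{th:AM}, $\|\Phi\|_q\le K'\|f\|_q$. We claim that
\begin{equation}\label{eq:Phi}
M(\Phi^q)\le(CK)^qM(\Phi^a)^{q/a}+K'M(|f|^q),
\end{equation}
where $C\ge1$ depends only on $c$ and $\gamma$.

Fix $B=B(x,r)$. Suppose first that $t<2r^2$. By \eqref{eq:fub}, Lemma \ref{lem:single}(iii) and Jensen's inequality for the sum in $j$,
\begin{align*}
\int_Bv(t)^q\,d\mu&\le K'\sum_{j\ge0}e^{-c4^j}\int_{3B}(\A^q_{2^j\sqrt t}f)^q\,d\mu\\
&\le K'\sum_{j\ge0}e^{-c4^j}\int_{2^{j+3}B}|f|^q\,d\mu\le K'\mu(B)M(|f|^q)(x).
\end{align*}
If $t\ge2r^2$, then $t\le2(t-r^2)$, and \eqref{eq:rh} gives
$$\av{v(t)}{q,B}\le2^{\gamma+2}K\,\Gamma^a_{r^2}(v(t-r^2))(x).$$
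Since $q\ge a$, Minkowski's inequality gives
$$
\Big(\frac1{2\tau}\int_0^{2\tau}\big(\Gamma^a_{r^2}(v(t))(x)\big)^q\,dt\Big)^{1/q}\le\Gamma^a_{r^2}\Phi(x)\le CM(\Phi^a)(x)^{1/a}.
$$
Now $\av\Phi{q,B}^q=\frac1{2\tau}\int_0^{2\tau}\av{v(t)}{q,B}^q\,dt$. Split this integral at $2r^2$, and shift the time by $r^2$ in the second part. Taking the supremum over $r$ proves \eqref{eq:Phi}.

Lemma \ref{lem:geh}, with $h$ a suitable multiple of $|f|$, gives $\|\Phi\|_{q+\ep}\le K'\|f\|_{q+\ep}$ for $\ep=\ep_0K^{-q}$. Finally,
$$u(\tau)=\frac1\tau\int_\tau^{2\tau}\big(u(t)+(t-2\tau)u'(t)\big)\,dt,$$
and $|t-2\tau|\le t$ in this integral. Therefore $|S_\tau f|\le\frac1\tau\int_\tau^{2\tau}v(t)\,dt\le2\Phi$ almost everywhere. The proposition follows. \qed

\subsection{Proof of Theorem \ref{th:main}: Part (b)}\label{sec:pf-b}

We need a standard consequence of analyticity.

\begin{lemma}\label{lem:der}
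If $\T$ is analytic and satisfies \eqref{eq:hyp}, then $tT_t'\in\off ss$.
\end{lemma}

\begin{proof}
Let $B,B'$ be balls of radius $\sqrt t$ with centers at distance $\delta$, and put $\phi(\sigma)=\chi_BT_\sigma\chi_{B'}\in\mathcal L(L^s)$. For $t\le\sigma\le2t$, Lemma \ref{lem:single}(ii) and \eqref{eq:vol} give $\|\phi(\sigma)\|\le Ce^{-c\delta^2/t}$. Cauchy's formula gives $\|\phi''(\sigma)\|\le Ct^{-2}$. By Taylor's formula, for $0<\eta\le t$,
$$\|\phi'(t)\|\le C\eta^{-1}e^{-c\delta^2/t}+C\eta t^{-2}.$$
The choice $\eta=te^{-c\delta^2/(2t)}$ yields $\|t\phi'(t)\|\le Ce^{-c\delta^2/(2t)}$. By \eqref{eq:vol}, this is Lemma \ref{lem:single}(ii) for $tT_t'$.
\end{proof}

Assume $p_+<\infty$, and let $q\in\widetilde\J(\T)$ with $q\ge q_0$. We apply Proposition \ref{prop:gain} with $S_t=T_t$, $\gamma=0$ and $a=p_0$. By \eqref{eq:Tq}, Lemma \ref{lem:der} and Theorem \ref{th:AM},
$$\dot S_t=2\,T_{t/2}\circ\tfrac t2T'_{t/2}\in\off sq\subset\off qq.$$
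We have $T_t=T_{r^2}T_{t-r^2}$ and $T'_t=T_{r^2}T'_{t-r^2}$. So \eqref{eq:Tq} gives \eqref{eq:rh} with $K=C\max\{N(q),1\}$, where $C\geq1$ and $c$ do not depend on $q$. Consequently
$$q+\ep_0K^{-q}\le p_+,$$
with $\ep_0$ independent of $q\in[q_0,p_+]$.

This excludes $q=p_+$, so $N(p_+)=\infty$. When $0<p_+-q\le\ep_0$, it gives
$$K\ge\Big(\frac{\ep_0}{p_+-q}\Big)^{1/q}\ge\Big(\frac{\ep_0}{p_+-q}\Big)^{1/p_+},$$
which is the stated lower bound.

The adjoint semigroup is analytic on $L^{s'}$ and belongs to $\off{q_0'}{p_0'}$. Its upper endpoint is $(p_-)'$, and its uniform bound on $L^{p'}$ is $N(p)$. If $p_->1$, then $(p_-)'-p'\approx p-p_-$ for $p$ near $p_-$. The assertions at $p_-$ thus follow from those just proved. \qed

\appendix

\section{Gehring's lemma}

The following is a global form of the lemma of Gehring \cite{Geh} and Giaquinta--Modica \cite{GM}. We include the classical argument, since we need the dependence on $K$ and must allow $\mu(\X)<\infty$.

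\begin{lemma}\label{lem:geh}
Let $1\le a<q<\infty$ and $K\ge1$. Let $\Phi,h\ge0$ satisfy $\|\Phi\|_q\le\|h\|_q<\infty$ and
$$M(\Phi^q)\le K^qM(\Phi^a)^{q/a}+M(h^q).$$
Then $\|\Phi\|_{q+\ep}\le C\|h\|_{q+\ep}$ for $0<\ep\le\ep_0K^{-q}$. The constants $C$ and $\ep_0\in(0,1]$ depend only on $C_0$, an upper bound for $q$ and a lower bound for $q-a$.
\end{lemma}

\begin{proof}
Let $\lambda_0=\mu(\X)^{-1/q}\|\Phi\|_q$, which is $0$ if $\mu(\X)=\infty$. Let $\lambda>\lambda_0$ and fix a ball $B_0$. By Lebesgue's differentiation theorem, for almost every $x\in B_0$ with $\Phi(x)>\lambda$ there are radii $r$ with $\A^q_r\Phi(x)>\lambda$. Any such radius satisfies $V(x,r)<\lambda^{-q}\|\Phi\|_q^q<\mu(\X)$, so these radii are bounded uniformly for $x\in B_0$. Choose $r_x$ with
$$\A^q_{r_x}\Phi(x)>\lambda\ge\A^q_{5r_x}\Phi(x).$$
The $5r$-covering lemma gives disjoint balls $B_i=B(x_i,r_{x_i})$ such that the $5B_i$ cover almost all of $B_0\cap\{\Phi>\lambda\}$. On each $B_i$ we have $M(\Phi^q)>\lambda^q/C$. Letting $B_0$ increase to $\X$, we obtain
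$$\int_{\{\Phi>\lambda\}}\Phi^q\,d\mu\le C\lambda^q\mu\{M(\Phi^q)>\lambda^q/C\}.$$
The hypothesis and the weak type bound $\mu\{Mg>2\alpha\}\le C\alpha^{-1}\int_{\{g>\alpha\}}g\,d\mu$ now give, for $\lambda>\lambda_0$,
\begin{equation}\label{eq:level}
\int_{\{\Phi>\lambda\}}\Phi^q\,d\mu\le CK^a\lambda^{q-a}\int_{\{CK\Phi>\lambda\}}\Phi^a\,d\mu+C\int_{\{Ch>\lambda\}}h^q\,d\mu .
\end{equation}

Let $0<\ep\le1$ and $\Lambda>\lambda_0$, and put
$$Z=\int\Phi^q\min\{\Phi,\Lambda\}^\ep\,d\mu=\int_0^\Lambda\ep\lambda^{\ep-1}\int_{\{\Phi>\lambda\}}\Phi^q\,d\mu\,d\lambda<\infty .$$
The range $\lambda\le\lambda_0$ contributes at most $\lambda_0^\ep\|\Phi\|_q^q$. This is at most $\int h^{q+\ep}d\mu$, by $\|\Phi\|_q\le\|h\|_q$ and H\"older's inequality. On the remaining range we use \eqref{eq:level} and Fubini's theorem:
\begin{align*}
Z&\le\frac{C\ep K^a}{q-a}\int\Phi^a\min\{CK\Phi,\Lambda\}^{q-a+\ep}\,d\mu+C\int h^{q+\ep}\,d\mu\\
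&\le C\ep K^{q+\ep}Z+C\int h^{q+\ep}\,d\mu .
\end{align*}
If $\ep\le K^{-q}$, then $K^\ep\le e$. So the first term is at most $Z/2$ when $\ep\le\ep_0K^{-q}$ and $\ep_0$ is small. Absorb it and let $\Lambda\to\infty$.
\end{proof}

\end{document}
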